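# A short proof of Menet's invariant subspace theorem for Fréchet spaces without continuous norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menet characterized the Fréchet spaces with a Schauder basis and without continuous norm on which every operator has a nontrivial closed invariant subspace. We give a short, self-contained proof. The inductive Read-type construction is replaced by one fixed matrix, a shift plus a rank-one operator:

$$(x_1,x_2,x_3,\dots)\longmapsto\Big(\sum_{n\ge1}x_{n!},\ x_1,\ x_2,\ \dots\Big).$$

The proof also shows that the Schauder basis can be replaced by separability.

## 1. Introduction

Let $X$ be a Fréchet space over $\mathbb K=\mathbb R$ or $\mathbb C$, with topology given by seminorms $p_1\le p_2\le\cdots$. We put $p_0=0$ and write $X'$ for the continuous dual. The space has the *Invariant Subspace Property* (ISP) if every continuous linear operator on $X$ has a closed invariant subspace other than $\{0\}$ and $X$. Consider the condition

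> **(F)** There is $l_0\ge1$ such that $\ker p_{l+1}$ has finite codimension in $\ker p_l$ for every $l\ge l_0$.

**Theorem.** *A separable Fréchet space without continuous norm has the ISP if and only if it satisfies* (F).

Nonseparable spaces trivially have the ISP, so this decides the question for all Fréchet spaces without continuous norm.

**Previous results.** Operators without nontrivial closed invariant subspaces were constructed on Banach spaces by Enflo [2] and Read [8], and on non-normable Fréchet spaces with continuous norm by Atzmon [1] and Goliński [3].

Among spaces without continuous norm, Körber [5] and Shields [9] showed that the space $\omega$ of all sequences has the ISP. Menet [6] extended this to all such spaces satisfying (F). Goliński and Przestacki [4] showed that $C^\infty(\mathbb R)$ fails the ISP. The best previous result is Menet's [7, Theorem 1.1], which is the theorem above for spaces with a Schauder basis. I know of no other proof of it.

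**What is new.**

1. *A simpler proof.* In [7], block lengths, an ordering of the basis and weights are chosen by a joint induction subject to more than a dozen conditions. That proof also needs auxiliary norms, compact sets capturing the truncations of each vector, finite families of polynomials, and a schedule that returns to each seminorm infinitely often. None of this is needed here. The matrix and the ordering pattern are explicit and independent of $X$. The weights satisfy a single inequality, (3), which is solved in each block separately. One estimate, Lemma 3, handles both continuity and tails.
2. *A simpler operator.* It is a rank-one perturbation of a weighted shift.
3. *No basis is needed.* Sections 2–5 prove both directions of Menet's theorem. Section 6 is needed only for the extension to all separable spaces.

The only tools are the Hahn–Banach and Banach–Steinhaus theorems and finite-dimensional linear algebra.

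**Borrowed ideas.** Perturbing a forward shift by returns to its first vector, and treating the head of a vector by compactness and its tail by estimates, go back to Read. Ordering the basis so that it moves slowly through the kernels of the seminorms, with rapidly decreasing weights, comes from [4, 7]. The first half of Section 5 adapts an idea from [6]. Section 6 is a variant of Markushevich's classical biorthogonalization.

## 2. Coordinates

Condition (F) does not depend on the defining sequence of seminorms. Indeed, it says that there is a continuous seminorm $p$ such that $\ker p\cap\ker q$ has finite codimension in $\ker p$ for every continuous seminorm $q$. If (F) fails, then after passing to a subsequence of any defining sequence we have

$$\dim(\ker p_{l-1}/\ker p_l)=\infty\qquad(l\ge1).\tag{1}$$

**Lemma 1.** *Let $X$ be separable and fail* (F). *For a suitable defining sequence $(p_l)$, there are a biorthogonal sequence $(u_j,u_j^*)_{j\ge1}$ in $X\times X'$ and integers $\ell(j)\ge1$, called levels, such that:*

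*(i) the $u_j$ span a dense subspace, and the $u_j^*$ separate the points of $X$;*

*(ii) $p_{\ell(j)-1}(u_j)=0$, and $|u_j^*|\le\varepsilon_j\,p_{\ell(j)}$ for some constant $\varepsilon_j>0$;*

*(iii) every level $l\ge1$ occurs infinitely often.*

We write $x_j=u_j^*(x)$ throughout.

*Proof when $X$ has a Schauder basis $(u_j)$.* Let $u_j^*$ be the coordinate functionals, so that (i) holds. Replace $p_l(x)$ by $\sup_M p_l(\sum_{j\le M}x_ju_j)$. By Banach–Steinhaus this does not change the topology. Pass to a subsequence satisfying (1).

Now $|x_j|\,p_l(u_j)\le2p_l(x)$, so (ii) holds with $\ell(j)=\min\{l:p_l(u_j)>0\}$. Moreover,

$$\ker p_l=\{x: x_j=0\text{ whenever }\ell(j)\le l\}.$$

Hence (1) implies (iii). ∎

The general case is proved in Section 6.

## 3. A lemma on matrices

Put $c_j=1$ if $j\in\{1!,2!,3!,\dots\}$, and $c_j=0$ otherwise. For $n\ge2$ let $d=(n-1)!$ and $D=n!$. Define $A=A_n$ on $\mathbb K^D$, with standard basis $e_1,\dots,e_D$, by

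$$Ae_j=e_{j+1}+c_je_1\quad(j<D),\qquad Ae_D=e_1 .$$

For a vector $y\in\mathbb K^D$ and a linear form $g$ on $\mathbb K^D$, put $\|y\|=\max_j|y_j|$ and $\|g\|=\max_j|g(e_j)|$.

**Lemma 2.** *There is a constant $C_n$, depending only on $n$, with the following property. If $1\le k\le D-d$, $y\in\operatorname{span}(e_1,\dots,e_k)$, and $g$ vanishes at $e_{d+1},\dots,e_{d+k}$, then*

$$\|y\|\,\|g\|\le C_n\max_{1\le r\le D}|g(A^ry)|.$$

*Proof.* There are finitely many $k$. By homogeneity and compactness, it suffices to show that if $y\ne0$ and the maximum is zero, then $g=0$.

For $j\le D$ we have $A^{j-1}e_1\in e_j+\operatorname{span}(e_1,\dots,e_{j-1})$. So $e_1$ is cyclic, and $y=P(A)e_1$ for a nonzero polynomial $P$ of degree less than $k$. The orbit of $e_{d+1}$ begins

$$e_{d+1},\ e_{d+2},\ \dots,\ e_D,\ e_1 .$$

So $e_{d+1}$ is cyclic too. Also, $A$ is invertible, since its range contains the cyclic vector $e_1$.

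By Cayley–Hamilton, every polynomial in $A$ is therefore a linear combination of $A,\dots,A^D$. Thus $g\circ P(A)$ vanishes on the whole orbit of $e_1$, and so $g\circ P(A)=0$.

Any vector $v$ equals $Q(A)e_{d+1}$ for some polynomial $Q$. Let $R$ be the remainder of $Q$ modulo $P$. Then $g(v)=g(R(A)e_{d+1})=0$, because $R(A)e_{d+1}\in\operatorname{span}(e_{d+1},\dots,e_{d+k})$. ∎

We fix these absolute constants so that $1\le C_2\le C_3\le\cdots$.

## 4. If (F) fails, then $X$ fails the ISP

Take a system as in Lemma 1. Properties (i)–(iii) survive reordering and rescaling. They are all we use; in particular, we do not need the series $\sum x_ju_j$ to converge.

**Ordering.** For $m\ge2$, cut the block of integers

$$B_m=\{j:(m-1)!<j\le m!\}$$

into $m-1$ consecutive *runs* of length $(m-1)!$. By (iii), we can reorder the system so that $\ell(1)=1$ and

$$\text{the runs of }B_m\text{ have levels }m-1,\ m-2,\ \dots,\ 1,\text{ in this order.}\tag{2}$$

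**Weights.** Replacing $(u_j,u_j^*)$ by $(tu_j,u_j^*/t)$, with $t>0$, replaces $\varepsilon_j$ by $\varepsilon_j/t$. Going through each block from right to left, we can therefore arrange that

$$\varepsilon_j\Big(2^{m!}+\sum_{j<i\le m!}p_m(u_i)\Big)\le\frac{2^{-j}}{C_m}\qquad(j\in B_m).\tag{3}$$

**The operator.** On the span of the resulting vectors, define

$$Tu_j=u_{j+1}+c_ju_1 .$$

**Lemma 3.** *Let $m>N\ge1$ and $j\in B_m$, and let $q\le p_N$ be a seminorm.*

*(a) If $\ell(j)>N+1$ and $1\le r\le(m-1)!$, then $q(T^ru_j)=0$.*

*(b) If $\ell(j)\le N+1$ and $1\le r\le m!$, then for every $x\in X$,*

$$|x_j|\,q(T^ru_j)\le\frac{2^{-j}}{C_m}\,p_{N+1}(x)\Big(1+\max_{i\le r}q(u_i)\Big).$$

*Proof.* By (ii), $q(u_i)=0$ whenever $\ell(i)>N$.

(a) The index $j$ is not in the last run of $B_m$, and $j+r$ lies in the same run as $j$ or in the next one. Hence $T^ru_j=u_{j+r}$ and $\ell(j+r)>N$.

(b) By induction on $r$, the vector $T^ru_j$ is a sum of at most $2^r$ terms, one of which is $u_{j+r}$ while the others belong to $\{u_1,\dots,u_r\}$. If $j+r>m!$, then $j+r$ is in the first run of $B_{m+1}$. That run has level $m>N$, so $q(u_{j+r})=0$. If $j+r\le m!$, we use $q(u_{j+r})\le p_m(u_{j+r})$. In both cases,

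$$q(T^ru_j)\le\sum_{j<i\le m!}p_m(u_i)+2^{m!}\max_{i\le r}q(u_i).$$

Multiply by $|x_j|\le\varepsilon_jp_{N+1}(x)$ and apply (3). ∎

**Continuity.** Lemma 3 with $q=p_N$ and $r=1$ gives

$$p_N(x_jTu_j)\le2^{-j}\big(1+p_N(u_1)\big)\,p_{N+1}(x)\qquad(j>N!).$$

So $Tx=\sum_jx_jTu_j$ converges in $X$ and defines a continuous operator. It extends the map above, by biorthogonality. Applying $T^{r-1}$ gives

$$T^rx=\sum_jx_jT^ru_j\qquad(x\in X,\ r\ge1).\tag{4}$$

Since $\ell(n!)=1$, (3) also shows that $\varphi(x)=\sum_{n\ge1}x_{n!}$ is continuous. Thus $T$ is the shift $u_j\mapsto u_{j+1}$ plus the rank-one operator $x\mapsto\varphi(x)u_1$.

**There is no nontrivial closed invariant subspace.** Let $M\ne X$ be a closed invariant subspace, and let $x\in M$. We show that $x=0$. By Hahn–Banach, there are $N\ge1$ and a nonzero functional $f$ that vanishes on $M$ and satisfies $|f|\le p_N$.

For $n\ge N+2$, put

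$$d=(n-1)!,\qquad D=n!,\qquad k=D-(N+1)d,$$

so that $d\le k\le D-d$. By (2):

- the indices in $(d,d+k]$ and in $(D,2D]$ have level greater than $N$, so $f$ vanishes at the corresponding $u_j$;
- the indices in $(k,D]$ have level at most $N+1$.

Identify $V=\operatorname{span}(u_1,\dots,u_D)$ with $\mathbb K^D$ by $u_j\leftrightarrow e_j$. Then Lemma 2 applies to

$$y=\sum_{j\le k}x_ju_j,\qquad g=f|_V .$$

Let $1\le r\le D$. We have $(T-A)V\subset\mathbb Ku_{D+1}$, and $Tu_j=u_{j+1}$ for $D<j<2D$. By induction, $T^ry-A^ry$ lies in $\operatorname{span}(u_{D+1},\dots,u_{D+r})$, on which $f$ vanishes. Since $f(T^rx)=0$, (4) gives

$$g(A^ry)=f(T^ry)=-\sum_{j>k}x_jf(T^ru_j).$$

We estimate this sum by Lemma 3 with $q=|f|$. Each $j>k$ lies in some $B_m$ with $m\ge n$. If $\ell(j)>N+1$, then $j>D$, so $r\le(m-1)!$ and the term vanishes by (a). Part (b) applies to all the other terms. Hence

$$|g(A^ry)|\le\frac{2^{-k}}{C_n}\,p_{N+1}(x)\,(1+\|g\|),$$

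and Lemma 2 yields

$$\|y\|\,\|g\|\le2^{-k}\,p_{N+1}(x)\,(1+\|g\|).\tag{5}$$

Let $n\to\infty$, so that $k\to\infty$. The numbers $\|g\|=\max_{j\le n!}|f(u_j)|$ are nondecreasing in $n$. They are eventually positive, because $f\ne0$ and the $u_j$ span a dense subspace. Dividing (5) by $\|g\|$, we get

$$\max_{j\le k}|x_j|=\|y\|\longrightarrow0 .$$

So every $x_j$ is zero, and $x=0$ by (i). Thus $M=\{0\}$. ∎

## 5. If (F) holds, then $X$ has the ISP

This direction is [6, Theorem 2.1]. We include a short proof.

Let $X$ have no continuous norm and satisfy (F). Suppose that an operator $T$ has no nontrivial closed invariant subspace. Then the orbit of every nonzero vector spans a dense subspace.

Put $E=\ker p_{l_0}$. By continuity of $T$, we can choose $s\ge l_0$ such that $G=\ker p_s$ satisfies $G\ne X$ and $TG\subset E$. Since $G$ is closed and has finite codimension in $E$, there is a finite set $\Phi\subset X'$ with $G=E\cap\bigcap_{f\in\Phi}\ker f$.

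For $0\ne x\in G$, let $m(x)$ be the least $m$ with $T^mx\notin G$. It exists because the orbit of $x$ spans a dense subspace. Then $T^{m(x)}x\in E\setminus G$, so $f(T^{m(x)}x)\ne0$ for some $f\in\Phi$. The function $m$ is unbounded, since none of the continuous seminorms $\sum_{r=0}^np_s(T^r\,\cdot)$ is a norm. Hence a single $f\in\Phi$ works for vectors $x$ with arbitrarily large $m(x)$.

Given $n\ge0$, take such an $x$ with $m(x)\ge n$ and put $z=T^{m(x)-n}x\in E$. Then $f(T^rz)=0$ for $r<n$, while $f(T^nz)\neq0$. So the functionals $f_n=(f\circ T^n)|_E$, $n\ge0$, are linearly independent. Choose an algebraic linear form $\Lambda$ on $E'$ with

$$\Lambda(f_0)=1,\qquad\Lambda(f_n)=0\quad(n\ge1).$$

We claim that $\Lambda$ is evaluation at a point of $E$. For $l\ge l_0$, let $W_l\subset E'$ be the annihilator of $\ker p_l$. These spaces increase, and their union is $E'$. Each $W_l$ is the dual of the finite-dimensional space $E/\ker p_l$. So $\Lambda|_{W_l}$ is evaluation at some $w_l\in E$, unique modulo $\ker p_l$. Uniqueness gives $p_l(w_{l'}-w_l)=0$ for $l'\ge l$. Hence $(w_l)$ converges to some $w\in E$, and $\Lambda$ is evaluation at $w$.

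Now $f(w)=1$, so $w\ne0$. The functional $f\circ T$ is nonzero, since $f_1\ne0$, yet it vanishes on the orbit of $w$. This is a contradiction. ∎

This completes the proof of Menet's theorem.

## 6. Removing the basis

To obtain the theorem for all separable spaces, it remains to prove Lemma 1 without a basis.

Assume (1) and put $X_l=\ker p_l$. Call a functional $h$ *$l$-bounded* if $|h|\le Cp_l$ for some $C$. Let $(v_i)$ be dense in $X$. By Hahn–Banach, choose functionals $h_{l,i}$ for $l,i\ge1$ with $|h_{l,i}|\le p_l$ and $h_{l,i}(v_i)=p_l(v_i)$. By density,

$$\sup_i|h_{l,i}(x)|=p_l(x)\qquad(x\in X).\tag{6}$$

**Adjoining a pair.** Suppose that finitely many biorthogonal pairs satisfying (ii) have been chosen. Let $Q$ be the projection $Qx=x-\sum_ju_j^*(x)u_j$. For each $l$ and $j$, either $p_l(u_j)=0$ or $u_j^*$ is $l$-bounded. So $p_l\circ Q$ is bounded by a multiple of $p_l$.

Consequently, if $v\in X_{l-1}$, $h$ is $l$-bounded and $h(Qv)\ne0$, we may adjoin the pair

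$$\Big(Qv,\ \frac{h\circ Q}{h(Qv)}\Big)\tag{7}$$

with level $l$. This preserves biorthogonality and (ii).

**The construction.** Start with the empty system and carry out the following countably many tasks, listed in a single sequence. In each task, $Q$ denotes the projection at its start.

*Task $i$.* If $v=Qv_i\ne0$, let $l$ be least with $p_l(v)>0$, choose an $l$-bounded $h$ with $h(v)\ne0$, and adjoin (7). Otherwise do nothing. In both cases, $v_i$ now lies in the span of the chosen vectors.

*Task $(l,i)$.* Put $h=h_{l,i}$. If $h(Qv)\ne0$ for some $v\in X_{l-1}$, adjoin (7). Otherwise do nothing. In both cases, $h$ now agrees on $X_{l-1}$ with a linear combination of chosen functionals of level exactly $l$. To see this, write

$$h=h\circ Q+\sum_jh(u_j)u_j^*,$$

where the sum runs over the earlier pairs. Terms of level greater than $l$ have $h(u_j)=0$, and terms of level less than $l$ vanish on $X_{l-1}$. The functional $h\circ Q$ either vanishes on $X_{l-1}$ or is a multiple of the new functional.

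**Conclusion.** The resulting system satisfies (ii), and its vectors span a dense subspace. By (6) and the tasks $(l,i)$, the functionals of level $l$ separate the points of $X_{l-1}/X_l$. By (1) there are infinitely many of them, which is (iii). Finally, every nonzero $x$ lies in some $X_{l-1}\setminus X_l$, so the functionals separate the points of $X$. This proves (i), and with it Lemma 1 and the Theorem. ∎
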